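\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\F{\mathcal F}
\def\PP{\mathbf P}
\def\EE{\mathbf E}

\begin{document}

\begin{Large}
\centerline{\bf Small fractional parts of polynomials}
\centerline{\bf without the logarithm}
\end{Large}
\vskip1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} For any two linearly independent polynomials $f,g\in\mathbb R[x]$ we show that
$$
\{(\alpha,\beta)\in\mathbb R^2:\ \liminf_{n\to\infty}\, n\,\|\alpha f(n)+\beta g(n)\|>0\}
$$
has Hausdorff dimension $2$, and that this fails if the factor $n$ is replaced by any function which is $o(n)$. Thus two free coefficients suffice to remove the logarithm from the bound $n\log n$ given by the Peres--Schlag method. For the multiples of a single typical polynomial we obtain the factor $n\log\log n$.
\vskip1cm

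{\bf 1. Introduction.} We write $\|\cdot\|$ for the distance to $\mathbb Z$ and $\dim$ for Hausdorff dimension. Throughout, $t_n$ and $s_n$ are positive sequences such that
\begin{equation}\label{hyp}
\frac{t_{n+1}}{t_n}=1+\frac{\gamma}{n}+O(n^{-1-\varepsilon_1}),\qquad
\frac{s_{n+1}}{s_n}=1+\frac{\gamma'}{n}+O(n^{-1-\varepsilon_1}),
\end{equation}
where $\gamma>\gamma'\ge0$ and $\varepsilon_1>0$. If $\gamma'=0$ we assume that $s_n\equiv1$. Given an arbitrary real sequence $\eta_n$, put
$$
L_n(\alpha,\beta)=\alpha t_n+\beta s_n-\eta_n,\qquad
B(c)=\{z\in\mathbb R^2:\ \liminf_{n\to\infty} n\|L_n(z)\|\ge c\}.
$$

{\bf Theorem 1.} {\it There are positive constants $c_0,C_1,C_2$, depending only on the sequences $t_n,s_n$, such that for $0<c\le c_0$ and every nonempty open set $U\subset\mathbb R^2$
$$
2-C_1c\le\dim\,(B(c)\cap U)\le2-C_2c .
$$}

For polynomials this gives the following statement.

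{\bf Corollary.} {\it Let $V$ be a vector space of real polynomials of finite dimension $d\ge2$. For all small $c>0$ and every real sequence $\eta_n$,
$$
d-C_1c\le\dim\{P\in V:\ \liminf_{n\to\infty}n\|P(n)-\eta_n\|\ge c\}\le d-C_2c ,
$$
where $C_1,C_2>0$ depend only on $V$. Consequently the set
$$
\{P\in V:\ \liminf_{n\to\infty}\Psi(n)\|P(n)-\eta_n\|>0\}
$$
has dimension $d$ for $\Psi(n)=n$, and dimension less than $d$ whenever $0<\Psi(n)=o(n)$.}

For example, after discarding countably many lines we see that each of the conditions
$$
\inf_{n\ge1}n\|\alpha n^2+\beta n\|>0,\qquad\qquad \inf_{n\ge1}n\|\alpha n^2-\beta\|>0
$$
holds on a set of dimension $2$ of pairs $(\alpha,\beta)$ with irrational $\alpha$. Our second theorem has only one free parameter.

{\bf Theorem 2.} {\it {\rm (i)} For almost all $(\lambda,\zeta)\in\mathbb R^2$ the set of $\alpha$ with
$$
\liminf_{n\to\infty}\,n\,\|\alpha(t_n+\lambda s_n)+\zeta s_n-\eta_n\|>0
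$$
has dimension $1$.

{\rm (ii)} For almost all $\lambda\in\mathbb R$ the set of $\alpha$ with
$$
\liminf_{n\to\infty}\,n\log\log n\,\|\alpha(t_n+\lambda s_n)-\eta_n\|>0
$$
has dimension $1$.}

Answering a question of Schmidt \cite{S}, Moshchevitin \cite{M1} used the method of Peres and Schlag \cite{PS} to find, for each nonconstant polynomial $f$, a set of $\alpha$ of positive dimension with $\liminf n\log n\,\|\alpha f(n)\|>0$. Bugeaud and Moshchevitin \cite{BM} showed that this set has full dimension. Rochev \cite[Corollary 2]{R} treated linear forms in several variables, which is the setting of Theorem 1, and again obtained the factor $n\log n$. Whether the logarithm is needed, with or without shifts $\eta_n$, is discussed in \cite[\S1.5]{M2}. Theorem 1 determines the right factor when at least two coefficients are free. It is the polynomial counterpart of the theorems of Jarn\'\i k \cite{J} and Kurzweil \cite{K} on badly approximable numbers. For $\|\alpha n+\beta\|$ full dimension is due to Kleinbock \cite{Kl}.

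We do not settle whether $\inf n\|\alpha n^2\|>0$ for some $\alpha$, since Theorem 2 says nothing about a prescribed value of $\lambda$. In the opposite direction, Zaharescu \cite{Z} proved that $\liminf n^{\vartheta}\|\alpha n^2\|=0$ for all $\alpha$ and all $\vartheta<2/3$.

The idea of the proof is as follows. The intervals excluded by the integers $n\asymp N$ are known to be evenly spread only on a scale which exceeds their length by a power of $N$. So about $\log N$ dyadic blocks have to be handled at once, and this costs a logarithm. In the plane the intervals become strips, and two strips crossing at an angle $\varphi$ decorrelate on a scale which depends on $\varphi$ but not on $N$. Nearly parallel pairs are rare, and their number is controlled by the distribution of the strips at a larger scale. It follows that the strips are evenly spread even at bounded scales, outside exceptional sets each of which is sparse at its own scale (Lemma 4).

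The mean square estimate for crossing strips goes back to Roth \cite{Ro} and C\'ordoba \cite{C}, and the comparison of neighbouring scales is that of the high--low method \cite{Ro,GSW}. Lemma 6 is a form of the known potential argument for avoiding sparse sets, compare \cite{BV,FSU}. For the upper bound we use the potential in the manner of \cite{EMM}.

\medskip
{\bf 2. Parameters.}

Unless stated otherwise, implied constants depend only on the sequences $t_n,s_n$. They never depend on $\eta_n$. The {\it density} of $X$ in $Y$ is $|X\cap Y|/|Y|$. Put $\sigma=\frac12\min(1,\gamma')$ if $\gamma'>0$, and $\sigma=\frac12\min(1,\gamma)$ if $\gamma'=0$. Let
$$
\varepsilon=\sigma/36,\qquad\rho=\varepsilon/5 .
$$

For a large integer $k$, called the {\it level}, put
$$
N=2^k,\qquad I=\{N,\dots,2N-1\},\qquad u_n=(t_nN^{-\gamma},\,s_nN^{-\gamma'})\quad(n\in I).
$$
By (\ref{hyp}) we have $t_n\asymp n^\gamma$ and $s_n\asymp n^{\gamma'}$, and the increments of $\log(t_n/s_n)$ are $\asymp1/n$ for large $n$. So for $k\ge k_0$ both coordinates of $u_n$ are $\asymp1$, and
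\begin{equation}\label{det}
|u_n-u_{n'}|\ll\frac{|n-n'|}{N}\ll|\det(u_n,u_{n'})|\qquad(n,n'\in I).
\end{equation}
Only levels $k\ge k_0$ will be used. Let $\Lambda_k(\alpha,\beta)=(N^{\gamma+1}\alpha,N^{\gamma'+1}\beta)$. The {\it forms} of level $k$ are the functions
$$
\ell(w)=u_n\cdot w-N\eta_n-Nh\qquad(n\in I,\ h\in\mathbb Z)
$$
on $\mathbb R^2$, and $n(\ell)=n$ is the {\it index} of $\ell$. Thus $\ell(\Lambda_kz)=N(L_n(z)-h)$.

A {\it cell of rank} $j\ge0$ is a product of two half-open dyadic intervals of lengths $2^{-\lfloor(\gamma+1)j\rfloor}$ and $2^{-\lfloor(\gamma'+1)j\rfloor}$. For such a cell $Q$,
\begin{equation}\label{sides}
\text{both sides of }\Lambda_kQ\text{ are }
\begin{cases}\ge2^{k-j}&\text{if }j\le k,\\ \le2^{k-j+1}&\text{if }j\ge k.\end{cases}
\end{equation}

We group the levels by means of positive integers $m_0\le m_1\le\cdots$, to be chosen later. Put $m_\nu=m_0$ for $\nu<0$, and define $j_\nu$ for $\nu\in\mathbb Z$ by $j_0=0$, $j_{\nu+1}=j_\nu+m_\nu$. Let $\F_\nu$ be the partition into cells of rank $\max(j_\nu,0)$, and let
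$$
K_\tau=\{k:\ j_{\tau-2}\le k<j_{\tau-1}\}\qquad(\tau\ge\tau_0),
$$
where $\tau_0\ge k_0+3$. By (\ref{sides}),
\begin{equation}\label{diam}
\operatorname{diam}\Lambda_kQ\ll2^{-m_{\tau-1}}\qquad(Q\in\F_\tau,\ k\in K_\tau).
\end{equation}

\medskip
{\bf 3. Sets.}

First fix a level $k$. The letters $R,R',S,S',q$ denote powers of two which are at least $1$, and $\lceil x\rceil_2$ is the least power of two which is at least $x$. An {\it $S$-square} is a half-open square of the grid $S\mathbb Z^2$. If $Q$ is a square, $3Q$ is the concentric square with three times the side.

For $J\subset I$ and $T>0$ let $Z_J(w,T)$ be the number of forms with $n(\ell)\in J$ and $-T\le\ell(w)<T$. Then
\begin{equation}\label{triv}
Z_J(w,T)\le|J|\Big(\frac{2T}N+1\Big),\qquad Z_J(w,R)=\frac{2R|J|}{N}\quad\text{for }R\ge N.
\end{equation}
Put
$$
D_J(w,R)=\frac{Z_J(w,R)}{2R}-\frac{Z_J(w,2R)}{4R}=\sum_{n(\ell)\in J}\psi_R(\ell(w)),
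$$
where $\psi_R=\frac1{2R}{\bf 1}_{[-R,R)}-\frac1{4R}{\bf 1}_{[-2R,2R)}$. We have $\int\psi_R=0$ and $\int|\psi_R|=1$. Two forms with indices $n\ne n'$ can be taken as coordinates in the plane, so (\ref{det}) gives
\begin{equation}\label{cross}
\int_{\mathbb R^2}\psi_R(\ell)\psi_R(\ell')\,dw=0,\qquad
\int_{\mathbb R^2}|\psi_R(\ell)\psi_R(\ell')|\,dw\ll\frac N{|n-n'|},
\end{equation}
and the support of this product has diameter $\ll RN/|n-n'|$.

For $R<N$ let $\mathcal P_R$ be the partition of $I$ into equal intervals, their number being the greatest power of two not exceeding $R^\varepsilon$. A point $w$ is {\it $R$-regular} if
$$
|D_J(w,R')|\le R'^{\,-2\varepsilon}\qquad\text{whenever }R\le R'<N,\ J\in\mathcal P_{R'}.
$$
In particular all points are $R$-regular when $R\ge N$. For $R<N$ let $\Omega_R$ be the set of points which are $2R$-regular but not $R$-regular.

We split $\Omega_R$ according to the number of nearly parallel strips nearby. For $R<N$ and $q\le NR^{-\sigma/3}$ put
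$$
\varphi=\frac qN,\qquad\omega=\varphi+N^{-\sigma},
$$
$$
S=S(R)=\lceil R^{1+\sigma}\rceil_2,\qquad
S'=S'(q)=\lceil\min(\varphi^{-2/\varepsilon},N^{1+2\sigma})\rceil_2 .
$$
Since $\varphi^{-2/\varepsilon}\ge R^{24}$, we have
\begin{equation}\label{order}
R\le S\le S'\le2N^{1+2\sigma}.
\end{equation}
Let
$$
W_{R,q}(w)=\sum_{q\le|n(\ell)-n(\ell')|<2q}|\psi_R(\ell(w))\psi_R(\ell'(w))| .
$$
Let $X_{R,q}$ be the union of those $S$-squares $Q$ which meet $\Omega_R$ and satisfy
\begin{equation}\label{crowd}
\int_{3Q}W_{R,q}\,dw>\omega^{1/2}S^2,
\end{equation}
and let $X_R=\Omega_R\setminus\bigcup_qX_{R,q}$. For $i\ge0$ put
$$
O_i=\bigcup_{R:\ S(R)=2^i}X_R\ \ \cup\bigcup_{R,q:\ S'(q)=2^i}X_{R,q},\qquad O_{k,i}=\Lambda_k^{-1}O_i .
$$
A point which is not $2^r$-regular lies in some $\Omega_R$ with $R\ge2^r$. So by (\ref{order})
\begin{equation}\label{reg}
z\notin\bigcup_{i\ge r}O_{k,i}\quad\Longrightarrow\quad\Lambda_kz\text{ is $2^r$-regular}.
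\end{equation}

Now let the level vary. For $\tau\ge\tau_0$ and $p\ge4$ let $G_{\tau,p}$ be the union of the sets $O_{k,i}$ with
$$
k\in K_\tau,\qquad j_{\tau-2}-j_{\tau-p+1}<i\le j_{\tau-2}-j_{\tau-p}.
$$
Then $G_\tau=\bigcup_{p\ge4}G_{\tau,p}$ is the union of the $O_{k,i}$ with $k\in K_\tau$ and $i>m_{\tau-3}$.

For $0<\delta\le1$ let $E_\tau(\delta)$ be the set of $z$ such that $|\ell(\Lambda_kz)|\le\delta$ for some $k\in K_\tau$ and some form $\ell$ of level $k$. Equivalently, $2^k\|L_n(z)\|\le\delta$ for some $k\in K_\tau$ and some $n\in[2^k,2^{k+1})$. Define $E^*_\tau(\delta)$ by requiring in addition, for the same $k$, that $\Lambda_kz$ lie within distance $1$ of a $2^{m_{\tau-3}+1}$-regular point. By (\ref{reg}),
\begin{equation}\label{star}
E_\tau(\delta)\setminus G_\tau\subset E_\tau^*(\delta).
\end{equation}

\medskip
{\bf 4. Lemmata.}

{\bf Lemma 1.} {\it Let $w$ be $R$-regular. Then $Z_I(w,R)=2R(1+O(R^{-\varepsilon}))$. For every interval $J\subset I$ and every real $T\ge R/2$,
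$$
Z_J(w,T)\ll\frac{T|J|}{N}+\min(T^{1-\varepsilon},|J|).
$$
In particular $Z_I(w,T)\ll T$.}

Proof. Increasing $T$ by a factor at most $2$, we may assume that $T\ge R$ is a power of two. By (\ref{triv}) we may also assume that $T<N$. Suppose that $J$ is a union of intervals of $\mathcal P_T$. For $T\le R'<N$ it is then a union of at most $R'^{\,\varepsilon}$ intervals of $\mathcal P_{R'}$, so $|D_J(w,R')|\le R'^{\,-\varepsilon}$. Therefore
$$
\frac{Z_J(w,T)}{2T}=\frac{|J|}N+\sum_{T\le R'<N}D_J(w,R')=\frac{|J|}N+O(T^{-\varepsilon}).
$$
Taking $J=I$, $T=R$ gives the first assertion. An arbitrary interval $J$ is contained in such a union with at most $|J|+4NT^{-\varepsilon}$ elements. Together with (\ref{triv}) this gives the second assertion. $\square$

\medskip
{\bf Lemma 2.} {\it The set $X_R$ has density $\ll S^{-\varepsilon/2}$ in every $S$-square.}

Proof. Let $Q$ be an $S$-square which meets $X_R$. Then $Q$ contains a $2R$-regular point $w_0$, and (\ref{crowd}) fails for every $q\le NR^{-\sigma/3}$. The function $\chi(w)=\max(0,1-\operatorname{dist}(w,Q)/S)$ equals $1$ on $Q$, vanishes outside $3Q$ and has Lipschitz constant $1/S$. For $J\in\mathcal P_R$ we have
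$$
\int_QD_J(w,R)^2dw\le\sum_{n(\ell),n(\ell')\in J}\int\chi\,\psi_R(\ell)\psi_R(\ell')\,dw .
$$
A form which contributes here satisfies $|\ell(w_0)|\ll S$. By Lemma 1 there are $\ll S$ such forms. We divide the pairs into three classes according to their indices $n,n'$.

If $n=n'$, then $\ell-\ell'$ is a multiple of $N>R$. So each $\ell$ occurs in $O(1)$ nonzero terms, each of size $\ll RS/R^2$. The total is $\ll S^2/R$.

The pairs with $0<|n-n'|\le NR^{-\sigma/3}$ contribute at most
$$
\sum_q\int_{3Q}W_{R,q}\,dw\le S^2\sum_q\omega^{1/2}\ll S^2(R^{-\sigma/6}+N^{-\sigma/2}\log N)\ll S^2R^{-\sigma/6}.
$$

If $|n-n'|>NR^{-\sigma/3}$, then $\chi$ varies by $\ll R^{1+\sigma/3}/S$ on the support of $\psi_R(\ell)\psi_R(\ell')$. By (\ref{cross}) we may subtract a constant from $\chi$, and the term is $\ll R^{1+2\sigma/3}/S\le R^{-\sigma/3}$. The total is $\ll S^2R^{-\sigma/3}$.

Thus the mean of $D_J(w,R)^2$ over $Q$ is $\ll R^{-\sigma/6}=R^{-6\varepsilon}$. At each point of $\Omega_R$ we have $|D_J(w,R)|>R^{-2\varepsilon}$ for one of at most $R^\varepsilon$ intervals $J$. By Chebyshev's inequality the density of $\Omega_R$ in $Q$ is $\ll R^{\varepsilon+4\varepsilon-6\varepsilon}\ll S^{-\varepsilon/2}$. $\square$

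\medskip
{\bf Lemma 3.} {\it The set $X_{R,q}$ has density $\ll S'^{\,-\varepsilon/4}$ in every $S'$-square.}

Proof. Let $Q'$ be an $S'$-square, and let $\mathcal Q$ be the family of $S$-squares in $Q'$ which meet $\Omega_R$. We may assume that $\mathcal Q\neq\varnothing$. Call a pair $(\ell,\ell')$ from the sum defining $W_{R,q}$ {\it active} if $|\ell(v)|,|\ell'(v)|\le2R$ at some point $v\in3Q$ with $Q\in\mathcal Q$. By Lemma 1, applied at a point of $Q'\cap\Omega_R$, only $\ll S'$ forms $\ell$ occur in active pairs.

Fix one such $\ell$. There is a point $w_0\in Q'\cap\Omega_R$ with $|\ell(w_0)|\ll S$. If $(\ell,\ell')$ is active and $v$ is as above, then by (\ref{det})
$$
\ell'(w_0)=\ell(w_0)+\ell'(v)-\ell(v)+(u_{n'}-u_n)\cdot(w_0-v)=O(S+\varphi S').
$$
Also $n'$ lies in an interval of fewer than $4q$ integers. By Lemma 1 at $w_0$, the number of possible $\ell'$ is
$$
\ll\varphi(S+\varphi S')+\min(S'^{\,1-\varepsilon},q).
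$$
The squares $3Q$ have bounded overlap, and by (\ref{cross}) each pair has integral $\ll1/\varphi$. Hence
\begin{equation}\label{mean}
\frac1{S'^{\,2}}\sum_{Q\in\mathcal Q}\int_{3Q}W_{R,q}\,dw\ll\frac S{S'}+\varphi+\min\Big(\frac{S'^{\,-\varepsilon}}{\varphi},\frac N{S'}\Big).
\end{equation}
If $\varphi^{-2/\varepsilon}\le N^{1+2\sigma}$, then $S'\ge\varphi^{-2/\varepsilon}\ge R^{24}$. So $S'^{\,-\varepsilon}\le\varphi^2$ and $S/S'\ll S'^{\,-1/2}\le\varphi$. Otherwise $S'\ge N^{1+2\sigma}$, and both $S/S'$ and $N/S'$ are $\ll N^{-\sigma}$. In either case (\ref{mean}) is $\ll\omega$.

It follows that the squares of $\mathcal Q$ satisfying (\ref{crowd}) have density $\ll\omega^{1/2}$ in $Q'$. Finally $\omega\ll S'^{\,-\varepsilon/2}$, because $S'\le2\varphi^{-2/\varepsilon}$ and $S'\le2N^2$. $\square$

\medskip
{\bf Lemma 4.} {\it The set $O_{k,i}$ has density $\ll2^{-\rho i}$ in every cell of rank at most $\max(k-i,0)$. Consequently, for $p\ge4$ the density of $G_{\tau,p}$ in every cell of $\F_{\tau-p}$ is
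\begin{equation}\label{G}
\ll m_{\tau-2}\,2^{-\rho(m_{\tau-3}+(p-4)m_0)}.
\end{equation}}

Proof. In the definition of $O_i$ we have $R\le2^i$ and $1\le N/q\le2^i$, so there are $\ll(i+1)^2$ sets in the union. By Lemmas 2 and 3, $O_i$ has density $\ll(i+1)^22^{-\varepsilon i/4}\ll2^{-\rho i}$ in every $2^i$-square. The same bound follows for every axis-parallel rectangle with both sides at least $2^{i-1}$. By (\ref{sides}) this covers cells of rank at most $k-i$.

It remains to consider a cell of rank $0$. Its image under $\Lambda_k$ has sides $N^{\gamma+1}$ and $N^{\gamma'+1}$. By (\ref{order}), $O_i$ is empty unless $2^{i-1}\le N^{1+2\sigma}$. If $\gamma'>0$, both sides are long enough by the choice of $\sigma$.

If $\gamma'=0$, the horizontal side is long enough, and translation by $(0,N)$ permutes the forms of each index. So this translation preserves $\Omega_R$ and $W_{R,q}$. It also preserves $X_{R,q}$: for $S\le N$ it preserves the grid, while for $S>N$ the set $X_{R,q}$ consists of whole vertical columns of squares. Hence it preserves $O_i$. We may therefore stack copies of our rectangle vertically without changing the density, and the first assertion follows.

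For the sets $O_{k,i}$ making up $G_{\tau,p}$ we have $k-i\ge j_{\tau-p}$ and $i>m_{\tau-3}+(p-4)m_0$. Summing over $i$ and over the $m_{\tau-2}$ values of $k$ gives (\ref{G}). $\square$

\medskip
{\bf Lemma 5.} {\it Let $|\lambda|\le A$, and let $\tau$ be large in terms of $A$. Consider a segment of slope $\lambda$ whose projection to the $\alpha$-axis is a side of a cell of $\F_{\tau-3}$. The linear density of $E^*_\tau(\delta)$ in this segment is $\ll\delta m_{\tau-2}$.}

Proof. Fix $k\in K_\tau$ and put $m=m_{\tau-3}$. The image of the segment under $\Lambda_k$ has slope $\lambda N^{\gamma'-\gamma}=o(1)$, so every form has derivative $\asymp1$ along it. By (\ref{sides}) its length is at least $2^m$. Cut it into pieces of length between $2^m$ and $2^{m+1}$. If a piece comes within distance $1$ of a $2^{m+1}$-regular point, then by Lemma 1 only $\ll2^m$ forms take a value from $[-1,1]$ on it. For each of them $|\ell|\le\delta$ on a set of length $\ll\delta$. So the level $k$ contributes density $\ll\delta$, and we sum over $k$. $\square$

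\medskip
{\bf Lemma 6.} {\it Let $\mathcal A_\nu$, $\nu\in\mathbb Z$, be successively finer finite partitions of a probability space into atoms of positive measure, and let $0<\theta\le1/4$. Suppose that events $H_{\tau,p}$ $(\tau\ge\tau_0,\ p\ge3)$ satisfy
\begin{equation}\label{H}
\PP(H_{\tau,p}\mid\mathcal A_{\tau-p})\le(\theta/2)^p .
\end{equation}
Put
$$
\Phi_\nu=\sum_{\tau\ge\max(\nu,\tau_0)}\ \sum_{p\ge3,\ p>\tau-\nu}\theta^{\nu-\tau}\,\PP(H_{\tau,p}\mid\mathcal A_\nu).
$$
Then $\EE\Phi_\nu\le\min(1,2^{\nu-\tau_0})$ and $\EE(\Phi_{\nu+1}\mid\mathcal A_\nu)\le\theta\Phi_\nu+\theta$.}

Proof. By (\ref{H}) the expectation of the inner sum is at most $\theta2^{\nu-\tau}$. This gives the first inequality. In $\EE(\Phi_{\nu+1}\mid\mathcal A_\nu)$ the terms with $p>\tau-\nu$ add up to at most $\theta\Phi_\nu$. The remaining terms have $p=\tau-\nu$, and by (\ref{H}) they add up to at most $\sum_p\theta^{1-p}(\theta/2)^p\le\theta$. $\square$

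\medskip
Call an atom of $\mathcal A_\nu$ {\it good} if $\Phi_\nu<1$ on it. The definition of $\Phi_\nu$, Lemma 6 and Markov's inequality give three facts.

(a) A good atom of $\mathcal A_\tau$, $\tau\ge\tau_0$, is not covered by the sets $H_{\tau,p}$, $p\ge3$.

(b) Good atoms of $\mathcal A_{\nu+1}$ fill at least half of each good atom of $\mathcal A_\nu$.

(c) For given $\nu_0$, all atoms of $\mathcal A_{\nu_0}$ are good if $\tau_0$ is large enough.

\noindent Suppose that all atoms of $\mathcal A_{\nu_0}$ are good. We define probability densities $g_\nu$ by putting $g_\nu=1$ for $\nu\le\nu_0$. For $\nu\ge\nu_0$ we obtain $g_{\nu+1}$ by spreading the $g_\nu$-mass of each atom of $\mathcal A_\nu$ uniformly over its good subatoms in $\mathcal A_{\nu+1}$. For $\nu\ge\nu_0$ the density $g_\nu$ is supported on good atoms, and by (b)
\begin{equation}\label{double}
g_{\nu+1}\le2g_\nu .
\end{equation}

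The last lemma is needed only for the upper bound.

\medskip
{\bf Lemma 7.} {\it There is a constant $\kappa\in(0,1/2]$ with the following property. Let $c$ be small and let $m_\nu=m=\lfloor1/c\rfloor$ for all $\nu$. If $G_\tau$ has density at most $1/16$ in a cell $Q\in\F_{\tau-3}$, then $E_\tau(c/4)$ has density at least $\kappa$ in $Q$.}

Proof. Let $r$ be a large constant and let $k\in K_\tau$. By Lemma 4 the union of the $O_{k,i}$ with $r\le i\le m$ has density at most $1/16$ in $Q$. So by (\ref{reg}) the point $\Lambda_kz$ is $2^r$-regular for all $z\in Q$ outside a set of density at most $1/8$. By the first assertion of Lemma 1, each $2^r$-regular point lies within $O(2^r)$ of a line $\ell=0$.

Let $b$ be an integer constant, large in terms of $r$. We may assume that $m\ge b$. Divide $Q$ into cells $\Pi$ of rank $k-b$. The sides of $\Lambda_k\Pi$ lie between $2^b$ and $2^{(\gamma+1)b+1}$. For at least half of these cells, the rectangle concentric with $\Lambda_k\Pi$ and having half its sides contains a $2^r$-regular point. For each such cell choose a line $\ell=0$ through a point of $\Lambda_k\Pi$ at distance at least $1$ from the boundary. The set $\{z\in\Pi:|\ell(\Lambda_kz)|\le c/4\}$ has density $\asymp c$ in $\Pi$. Let $U_k$ be the union of these sets. It is contained in $E_\tau(c/4)$ and has density $\asymp c$ in $Q$.

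Let $k<k'$ both belong to $K_\tau$. After applying $\Lambda_k$, the cells of rank $k'-b$ which meet $U_k\cap\Pi$ lie within $O(c+2^{k-k'})$ of the chosen line. In each of them $U_{k'}$ has density $\ll c$. Thus $U_k\cap U_{k'}$ has density $\ll c(c+2^{k-k'})$ in $Q$. So on $Q$ the function $\sum_{k\in K_\tau}{\bf 1}_{U_k}$ has mean $\gg cm\gg1$ and mean square $\ll cm+c^2m^2\ll1$. By the Cauchy--Schwarz inequality it is nonzero on a set of density $\gg1$. $\square$

\medskip
{\bf 5. Proof of Theorem 1.}

We apply Lemma 6 to Lebesgue measure on an arbitrary cell of rank $0$, with $\mathcal A_\nu=\F_\nu$.

{\it The lower bound.} Take $\theta=1/4$ and $m_\nu=m=\lfloor c_1/c\rfloor$, where $c_1$ is a small constant. Put
$$
H_{\tau,3}=E_\tau(2c)\setminus G_\tau,\qquad H_{\tau,p}=G_{\tau,p}\quad(p\ge4).
$$
By (\ref{star}), Lemma 5 with $\lambda=0$ and Fubini's theorem, $H_{\tau,3}$ has density $\ll cm\le c_1$ in each cell of $\F_{\tau-3}$. Fix $c_1$ so that (\ref{H}) holds for $p=3$. For $p\ge4$ the bound (\ref{G}) reads $\ll m2^{-\rho(p-3)m}$, and this gives (\ref{H}) for all $p\ge4$ once $c$ is small.

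By (a), a good cell $Q\in\F_\tau$ with $\tau\ge\tau_0$ contains a point outside $E_\tau(2c)$. By (\ref{diam}), every $z$ in the closure of $Q$ satisfies
$$
n\|L_n(z)\|\ge2^k\|L_n(z)\|\ge2c-O(2^{-m})\ge c\qquad(k\in K_\tau,\ 2^k\le n<2^{k+1}).
$$
Given $\nu_0\ge0$, choose $\tau_0$ as in (c). The mass of any given cell under $g_\nu\,dz$ is eventually constant, so these measures converge weakly to a probability measure $\mu_{\nu_0}$. By the last display its support lies in $B(c)$.

Consider a disc of radius $x<1$, and take the least $\nu$ with $2^{-m\nu}\le x$. The cells of $\F_\nu$ whose closures meet the disc have total area $\ll x^2$. By (\ref{double}) we have $g_\nu\le2^\nu\le2x^{-1/m}$. Hence, uniformly in $\nu_0$,
\begin{equation}\label{frost}
\mu_{\nu_0}(\text{disc of radius }x)\ll x^{2-1/m}.
\end{equation}
We can choose the cell of rank $0$ and the number $\nu_0$ so that $U$ contains the closure of one of its subcells in $\F_{\nu_0}$. Then $\mu_{\nu_0}(U)>0$, and the mass distribution principle gives
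$$
\dim(B(c)\cap U)\ge2-1/m\ge2-2c/c_1 .
$$

{\it The upper bound.} Now take $\theta=\kappa/6$, $m_\nu=m=\lfloor1/c\rfloor$, $H_{\tau,3}=\varnothing$ and $H_{\tau,p}=G_{\tau,p}$ for $p\ge4$. Again (\ref{H}) follows from (\ref{G}) for small $c$. Given $n_0$, choose $\tau_0$ with $2^{m(\tau_0-2)}\ge n_0$. Call a cell of $\F_\nu$ {\it alive} if it contains a point $z$ such that
$$
n\|L_n(z)\|\ge c\qquad(n_0\le n<2^{m(\nu-1)}).
$$
A cell containing an alive cell is alive. A cell of $\F_\tau$, $\tau\ge\tau_0$, which meets $E_\tau(c/4)$ is not alive: by (\ref{diam}), for the corresponding $n$ we have $n\|L_n\|\le c/2+O(2^{-m})<c$ throughout the cell.

Let $Y_\nu=1+\Phi_\nu$ on alive cells of $\F_\nu$, and $Y_\nu=0$ elsewhere. Three applications of Lemma 6 give $\EE(\Phi_{\nu+3}\mid\F_\nu)\le\theta\Phi_\nu+2\theta$. Let $\nu\ge\tau_0$ and let $Q\in\F_\nu$ be alive. If $\Phi_\nu<1$ on $Q$, then $G_{\nu+3}$ has density at most $\theta^3\Phi_\nu<1/16$ in $Q$. In this case Lemma 7 gives
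$$
\EE(Y_{\nu+3}\mid Q)\le1-\kappa+3\theta\le(1-\kappa/2)Y_\nu .
$$
If $\Phi_\nu\ge1$ on $Q$, then
$$
\EE(Y_{\nu+3}\mid Q)\le1+3\theta\Phi_\nu\le(1/2+3\theta)Y_\nu\le(1-\kappa/2)Y_\nu .
$$
Since $\EE Y_{\tau_0}\le2$, the alive cells of $\F_{\tau_0+3h}$ have total area at most $2(1-\kappa/2)^h$. So there is a constant $\kappa_1>0$ such that, within each cell of rank $0$,
\begin{equation}\label{meas}
|\{z:\ n\|L_n(z)\|\ge c\ \text{ for }n_0\le n\le M\}|\ll_{c,n_0}M^{-\kappa_1c}.
\end{equation}

The set $B(c)$ is covered by the countably many sets
$$
B_{n_0}=\{z:\ n\|L_n(z)\|\ge c/2\ \text{ for all }n\ge n_0\}.
$$
Let $x=c_2cM^{-\gamma-1}$, where $c_2$ is a small constant. Every point within distance $x$ of $B_{n_0}$ satisfies $n\|L_n\|\ge c/4$ for $n_0\le n\le M$. By (\ref{meas}) the $x$-neighbourhood of a bounded part of $B_{n_0}$ has area $O(x^{C_2c})$ as $x\to0$, where $C_2=\kappa_1/(4\gamma+4)$. Hence $\dim B_{n_0}\le2-C_2c$, and Theorem 1 follows. $\square$

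\medskip
{\it Proof of the Corollary.} Choose a basis $f_1,\dots,f_d$ of $V$ consisting of monic polynomials of strictly decreasing degrees. For large $n$ put $t_n=f_1(n)$ and $s_n=f_2(n)$; then (\ref{hyp}) holds. When the coefficients of $f_3,\dots,f_d$ are fixed, their contribution can be absorbed in $\eta_n$, on which our constants do not depend.

So every section of the set in question by a plane parallel to the span of $f_1,f_2$ has dimension at least $2-C_1c$. A subset of $\mathbb R^2\times\mathbb R^{d-2}$ whose sections over all points of $\mathbb R^{d-2}$ have dimension at least $s>0$ has dimension at least $s+d-2$, by \cite[Theorem 7.7]{Ma}. This gives the lower bound. By Fubini's theorem (\ref{meas}) holds in the unit cubes of $V$, and the upper bound follows as before.

For the last assertion let $c\to0$ when $\Psi(n)=n$. When $\Psi(n)=o(n)$, the condition forces $n\|P(n)-\eta_n\|\to\infty$, and we apply the upper bound with one fixed $c$. $\square$

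\medskip
{\bf 6. Proof of Theorem 2.}

(i) We use Marstrand's slicing theorem in the following form \cite[Theorem 9.7, \S10.1, Theorem 10.7]{Ma}.

{\bf Theorem.} {\it Let $1<s<2$, and let $\mu$ be a compactly supported finite measure on $\mathbb R^2$ with finite $s$-energy. Then almost all orthogonal projections of $\mu$ have a density in $L^2$. Regard these densities as one function $\mathcal R\mu$ on the space of lines. Almost every line $\Gamma$ carries a measure which is supported in $\Gamma\cap\operatorname{supp}\mu$, has total mass $\mathcal R\mu(\Gamma)$ and has finite $(s-1)$-energy.}

Fix a small $c$ and a cell of rank $0$. Let $m$ and $\mu_{\nu_0}$ be as in the proof of the lower bound, and let $1<s<2-1/m$. By (\ref{frost}) the $s$-energies of the measures $\mu_{\nu_0}$ are bounded uniformly in $\nu_0$. Equivalently, the integrals $\int|\widehat\mu_{\nu_0}(\xi)|^2|\xi|^{s-2}d\xi$ are bounded. As $\nu_0\to\infty$, the measures $\mu_{\nu_0}$ tend weakly to Lebesgue measure $\mu_\infty$ on the cell. Using dominated convergence for bounded $\xi$ and the energy bound for large $\xi$, we get
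$$
\int|\widehat\mu_{\nu_0}(\xi)-\widehat\mu_\infty(\xi)|^2\,|\xi|^{-1}d\xi\to0 .
$$
By polar coordinates and Plancherel's theorem this means that $\mathcal R\mu_{\nu_0}\to\mathcal R\mu_\infty$ in $L^2$. So for almost every line $\Gamma$ through the interior of the cell we have $\mathcal R\mu_{\nu_0}(\Gamma)>0$ for some $\nu_0$. The slicing theorem then gives $\dim(\Gamma\cap B(c))\ge s-1$ for almost all these lines. Now use all cells of rank $0$, and let $c\to0$, $s\to2$ along sequences. Writing $\Gamma$ as $\beta=\lambda\alpha+\zeta$, we obtain (i).

(ii) Fix $\lambda_0\in\mathbb Z$; constants may now depend on it. We work in the square $[1,2)\times[\lambda_0,\lambda_0+1)$ of the $(\alpha,\lambda)$-plane, divided into cells as before. Put $\pi(\alpha,\lambda)=(\alpha,\alpha\lambda)$. This map has Jacobian $\asymp1$, and it takes a cell into a rectangle with sides $O(1)$ times those of the cell. Hence (\ref{diam}) holds for $\Lambda_k\pi Q$, and (\ref{G}) holds for $\pi^{-1}G_{\tau,p}$. Choose
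$$
m_\nu=\lceil3\rho^{-1}\log_2(\nu+2)\rceil\quad(\nu\ge0),\qquad\delta_\tau=c_3/m_{\tau-2},
$$
where $c_3$ is a small constant, and take $\tau_0$ large. Then (\ref{G}) gives
\begin{equation}\label{G2}
\PP(\pi^{-1}G_{\tau,p}\mid\F_{\tau-p})\ll\tau^{-2}8^{-p}.
\end{equation}

Let $A_\tau$ be the union of the cells of $\F_\tau$ contained in $\pi^{-1}G_\tau$. Let $A'_\tau$ be the union of the other cells of $\F_\tau$ which meet $\pi^{-1}E_\tau(\delta_\tau)$. Since $2^{-m_{\tau-1}}=o(\delta_\tau)$, it follows from (\ref{diam}) and (\ref{reg}) that $\pi A'_\tau\subset E^*_\tau(2\delta_\tau)$.

Fix $\lambda$, and write $A_\tau(\lambda),A'_\tau(\lambda)\subset[1,2)$ for the sections of these sets. Let $\mathcal A_\nu$ be the partition of $[1,2)$ into the $\alpha$-sides of the cells of $\F_\nu$. Apply Lemma 6 with $\theta=1/4$, $H_{\tau,3}=A'_\tau(\lambda)$ and $H_{\tau,p}=\varnothing$ for $p\ge4$. Condition (\ref{H}) holds by Lemma 5 if $c_3$ is small. Since $\Phi_0=0$, we may take $\nu_0=0$. We obtain densities $g_\nu(\alpha,\lambda)$ and their weak limit $\mu^\lambda$.

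As $j_\nu/\nu\to\infty$, inequality (\ref{double}) shows that $\mu^\lambda$ gives mass at most $x^{1-o(1)}$ to intervals of length $x\to0$. Therefore every set of positive $\mu^\lambda$-measure has dimension $1$. Also $\mu^\lambda$ has no point masses, so it agrees with $g_\tau\,d\alpha$ on the intervals of $\mathcal A_\tau$. The set $A'_\tau(\lambda)$ is a union of such intervals, and by (a) none of them is good. Thus $\mu^\lambda(A'_\tau(\lambda))=0$.

The function $\Phi_\nu$ involves only $A'_\nu,A'_{\nu+1},A'_{\nu+2}$. So $g_\nu(\alpha,\lambda)$, as a function of both variables, is constant on the cells of $\F_{\nu+2}$. It has integral $1$. By (\ref{double}) and (\ref{G2}),
$$
\int\mu^\lambda(A_\tau(\lambda))\,d\lambda=\iint_{A_\tau}g_\tau
\le\sum_{p\ge4}2^{p+2}\iint_{\pi^{-1}G_{\tau,p}}g_{\tau-p-2}\ll\tau^{-2}.
$$
By the Borel--Cantelli lemma, for almost every $\lambda$ and $\mu^\lambda$-almost every $\alpha$ the point $(\alpha,\lambda)$ lies in only finitely many of the sets $A_\tau\cup A'_\tau$. For such a point $(\alpha,\alpha\lambda)\notin E_\tau(\delta_\tau)$ when $\tau$ is large. If $2^k\le n<2^{k+1}$ and $k\in K_\tau$, then $\tau-2\le k\le\log_2n$. So for all large $n$
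$$
n\,\|\alpha(t_n+\lambda s_n)-\eta_n\|>\delta_\tau\gg\frac1{\log\tau}\gg\frac1{\log\log n}.
$$
This proves (ii). $\square$

\end{document}
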